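# Phantom cosmology with dissipative coupling: Global scaling attractors preceded by radiation and matter eras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A phantom field coupled to dark matter through $Q=\Gamma\dot\phi^2$ is known to have accelerating scaling attractors, but these were reported to be incompatible with a long matter-dominated era. We prove that the two are compatible. We include baryons and radiation, and allow $|\Gamma|$ to be any nonincreasing function of the dark-matter density. For an arbitrary positive potential, an accelerating scaling attractor exists if and only if $\Gamma<0$ and the potential has a plateau whose height lies in an explicit window. Whenever it exists, it can be reached after an arbitrarily long matter era. If the potential is also increasing, a Lyapunov function shows that the attractor captures every solution that climbs the potential. In that case, every solution starting at sufficiently high density with nonnegative dark-energy density follows the standard early history and then converges to the attractor. The final dark-matter fraction can be given any value between 0 and 1, and the expansion up to the present can be arbitrarily close to that of ΛCDM.

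## I. Introduction

Supernova observations established that the cosmic expansion is accelerating [1,2]. The ΛCDM model accounts for this, but does not explain why dark energy (DE) and dark matter (DM) have comparable densities today [3]. This coincidence is less surprising if the Universe tends to an accelerating scaling attractor, in which the two densities keep a finite ratio.

Such an attractor is useful only if radiation and matter eras come before it. Amendola et al. [4] showed that this sequence fails for a large class of coupled scalar fields. Ways around the difficulty have been proposed using a baryon-dominated era [5] or particle creation [6].

For an uncoupled phantom field [7], bounded potentials lead to a de Sitter state without DM [8]. Scaling attractors have been found for some couplings and specific potentials [9–11]. In particular, Guo, Cai, and Zhang [9] showed numerical solutions passing from a matter phase to scaling, for an exponential potential and a coupling proportional to the Hubble rate.

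The local coupling $Q=\Gamma\dot\phi^2$ comes from warm inflation [12]. It has been applied to quintessence [13–16] and to a phantom field with an exponential potential [17]. The work closest to ours is that of Halder, Pan, Sá, and Saha [18], who treated potentials with invertible $\lambda=-V_\phi/(\kappa V)$ and coefficients $\Gamma\propto\rho_{\rm DM}^{-n}$. They found lines of scaling points, called $C_7$ and $E_6$, and established their linear stability for $n=0$ and $n=1$. They concluded that the points with appreciable DM cannot follow a long matter era, and suggested that another interaction might be needed.

Here we show that their interaction already produces the full sequence of eras. We also replace their local analysis by a necessary and sufficient condition for scaling and a global convergence theorem. These cover all $n\ge0$, include baryons and radiation, and do not require $\lambda$ to be invertible.

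Section II sets up the model, and Section III disposes of the uncoupled case. Section IV contains the main results, and Section V our conclusions. The longer proofs are in the appendices.

## II. The phantom cosmological model

We take a flat Friedmann–Lemaître–Robertson–Walker metric and set $\kappa^2=8\pi G=1$. The potential $V$ is positive and of class $C^2$ on $\mathbb R$. We write $\rho$ for the DM density, and

$$K=\dot\phi^2,\qquad \rho_\phi=V-\tfrac12K,\qquad \sigma=\rho_b+\rho_r ,$$

where $\rho_b\propto a^{-3}$ and $\rho_r\propto a^{-4}$ are the densities of baryons and radiation. The field equations are

$$3H^2=\rho+\sigma+\rho_\phi, \tag{1}$$

$$2\dot H=K-\rho-\sigma-\tfrac13\rho_r, \tag{2}$$

$$\ddot\phi+(3H+\Gamma)\dot\phi=V_\phi, \tag{3}$$

$$\dot\rho+3H\rho=-\Gamma K. \tag{4}$$

For $\sigma=0$ they are the equations of Ref. [18]. Initial values carry a subscript $i$ and satisfy $H_i>0$, $\rho_i>0$, and $\rho_{b,i},\rho_{r,i}\ge0$. Solutions are considered on their maximal future interval with $\rho>0$.

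Equations (1)–(3) give

$$\dot\rho_\phi=(3H+\Gamma)K, \tag{5}$$

$$2\dot H=\tfrac12K+V-3H^2-\tfrac13\rho_r\ \ge\ \tfrac43(V-3H^2). \tag{6}$$

The inequality uses $\rho_r\le3H^2-V+K/2$. Thus $H$ stays positive, and if $V\ge V_0>0$ along the solution, then

$$H\ge\min\{H_i,\sqrt{V_0/3}\}. \tag{7}$$

In terms of $x=\dot\phi/(\sqrt6H)$, $y=\sqrt V/(\sqrt3H)$, and $N=\ln a$,

$$\Omega_\phi=y^2-x^2,\qquad w_{\rm tot}=-x^2-y^2+\tfrac13\Omega_r,\qquad \frac{d\ln H}{dN}=-\tfrac32(1+w_{\rm tot}). \tag{8}$$

We call a solution an *accelerating scaling solution* if $a\to\infty$ and

$$\Omega_{\rm DM}\to\Omega_s\in(0,1),\qquad w_{\rm tot}\to w_s<-\tfrac13 .$$

This definition allows a Big Rip. An *accelerating scaling attractor* exists if a nonempty open set of initial data gives such solutions.

## III. Uncoupled phantom dark energy

On an accelerating scaling solution, Eq. (8) gives $a^2H^2\to\infty$. Any component whose density is $O(a^{-3})$ therefore has a vanishing density parameter. In particular, $\Omega_b,\Omega_r\to0$.

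If $\Gamma\ge0$, Eq. (4) shows that $\rho a^3$ is nonincreasing, so $\Omega_{\rm DM}\to0$ as well, a contradiction. Hence neither the uncoupled model nor any model with $\Gamma\ge0$ has an accelerating scaling solution.

## IV. Coupled phantom dark energy

From now on,

$$\Gamma=-\gamma(\rho),\qquad \gamma_0=\lim_{\rho\to0^+}\gamma(\rho)\in(0,\infty], \tag{9}$$

where $\gamma$ is positive, nonincreasing, and of class $C^1$ on $(0,\infty)$. This includes $\gamma=g\rho^{-n}$ for all $n\ge0$. By Eq. (4), $\rho a^3$ is now nondecreasing.

### A. The critical point and its Lyapunov function

In the variables $X=(H,\rho)$, the equations read

$$\dot H=\tfrac12\left(K-\rho-\sigma-\tfrac13\rho_r\right),\qquad \dot\rho=\gamma K-3H\rho,\qquad K=2(\rho+\sigma+V-3H^2). \tag{10}$$

They contain the value of the potential but none of its derivatives, so the variable $\lambda$ is not needed.

Suppose that $V$ has a finite limit $V_\infty>0$ at one end of the real line, which we call a plateau. Reflecting $\phi$ if necessary, we place it at $\phi=+\infty$. Define

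$$R=6H^2-2V_\infty,\qquad \bar K=2\rho-R .$$

Setting $V=V_\infty$ and $\sigma=0$ in Eq. (10) gives the planar *limit system*

$$\dot H=\tfrac14(\bar K-R),\qquad \dot\rho=\gamma\bar K-3H\rho, \tag{11}$$

which implies

$$\dot{\bar K}=2(\gamma-3H)\bar K,\qquad \dot R=3H(\bar K-R). \tag{12}$$

A critical point $S=(H_s,\rho_s)$ in the region $\mathcal U=\{H>0,\ \bar K>0,\ R>0\}$ must satisfy

$$\gamma(\rho_s)=3H_s,\qquad 3H_s^2=V_\infty+\tfrac12\rho_s,\qquad \bar K=R=\rho_s. \tag{13}$$

Thus $\rho_s$ is a root of $\Phi(\rho)=3V_\infty+\frac32\rho-\gamma(\rho)^2$. This function increases strictly from $3V_\infty-\gamma_0^2$ to $+\infty$. So $S$ exists exactly when $3V_\infty<\gamma_0^2$, and it is then unique.

At $S$ we have $w_{\rm tot}=-1$ and $\Omega_s=\rho_s/(V_\infty+\rho_s/2)$. The condition $\Omega_s<1$ means $\rho_s<2V_\infty$, that is, $\Phi(2V_\infty)>0$. Therefore $S$ exists with $0<\Omega_s<1$ exactly when

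$$\frac{\gamma(2V_\infty)^2}{6}<V_\infty<\frac{\gamma_0^2}{3}. \tag{14}$$

For $\gamma=g\rho^{-n}$, $S$ is one of the points $C_7$ or $E_6$ of Ref. [18]. Physically, it is a steady state of the kind sustained by a negative-energy creation field [19,20].

Let $n_s=-\rho_s\gamma'(\rho_s)/\gamma(\rho_s)\ge0$. The Jacobian of Eq. (11) at $S$ is

$$\begin{pmatrix}-6H_s&1/2\\-36H_s^2-3\rho_s&3H_s(1-n_s)\end{pmatrix}.$$

Its trace is $-3H_s(1+n_s)<0$ and its determinant is $\frac92H_s^2(4n_s+\Omega_s)>0$. Both eigenvalues,

$$\Lambda_\pm=\tfrac32H_s\left[-(1+n_s)\pm\sqrt{(1+n_s)^2-8n_s-2\Omega_s}\right], \tag{15}$$

thus have negative real part. For $n_s=0$ and $n_s=1$ they agree with those of Ref. [18] after the change of time variable used there.

The global analysis rests on the following function on $\mathcal U$:

$$L=\bar K-R-R\ln\frac{\bar K}{R}+8\int_{H_s}^{H}\left[3\xi-\gamma(6\xi^2-2V_\infty)\right]d\xi. \tag{16}$$

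Its logarithmic part is modeled on the Volterra functions of population dynamics [21]. Treating $\bar K$, $R$, and $H$ as separate arguments, its partial derivatives are $1-R/\bar K$, $-\ln(\bar K/R)$, and $8[3H-\gamma(R)]$. Equations (11) and (12), with $\rho=(\bar K+R)/2$, then give

$$\dot L=-3H(\bar K-R)\ln\frac{\bar K}{R}+2(\bar K-R)\left[\gamma\!\left(\frac{\bar K+R}{2}\right)-\gamma(R)\right]. \tag{17}$$

The first term is negative unless $\bar K=R$. The second is nonpositive because $\gamma$ is nonincreasing. Hence $\dot L\le0$, with equality only on $\bar K=R$.

### B. Existence and global stability of the scaling attractor

**Theorem 1.** *For any positive $C^2$ potential, the following are equivalent:*

*(a) there is an accelerating scaling solution;*

*(b) there is an accelerating scaling attractor;*

*(c) $V$ has a plateau satisfying Eq. (14).*

*Every accelerating scaling solution converges to the point $S$ of such a plateau.*

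Clearly (b) implies (a). Appendix A proves that (a) implies (c), together with the last statement. Appendix B proves that (c) implies (b), and also the next theorem.

**Theorem 2.** *Let $V$ be nondecreasing, with finite limit $V_\infty$ at $+\infty$. Suppose that $\dot\phi_i>0$, or that $\dot\phi_i=0$ and $V_\phi(\phi_i)>0$. Then the solution exists for all future time, with $H$, $\rho$, and $\dot\phi$ bounded. Moreover:*

*(i) If $3V_\infty<\gamma_0^2$, then $(H,\rho)\to S$ and $\dot\phi^2\to\rho_s$.*

*(ii) If $3V_\infty\ge\gamma_0^2$, and $V$ is constant or has $V_\phi>0$, then $\rho\to0$, $\dot\phi\to0$, and $3H^2\to V_\infty$.*

No smallness of the initial data is assumed. The final state depends only on $\gamma$ and $V_\infty$, as summarized in Table I.

| Plateau height | Final state | $\Omega_{\rm DM}$ | $\Omega_\phi$ | $w_{\rm tot}$ |
|---|---|---|---|---|
| $V_\infty\ge\gamma_0^2/3$ | de Sitter, no DM | $0$ | $1$ | $-1$ |
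| Eq. (14) holds | $S$, scaling | $\Omega_s\in(0,1)$ | $1-\Omega_s$ | $-1$ |
| $V_\infty\le\gamma(2V_\infty)^2/6$ | $S$, unphysical | $\Omega_s\ge1$ | $\le0$ | $-1$ |

*Table I. Final states for a bounded potential with $V_\phi>0$ and $\dot\phi_i\ge0$.*

### C. The radiation and matter eras

Assume Eq. (14) and define

$$\rho_c=3H_s^2,\qquad b=\rho_{b,i}/\rho_i,\qquad r=\rho_{r,i}/\rho_i^{4/3}.$$

Both $V_\infty$ and $\rho_s$ are smaller than $\rho_c$. The constants $b$ and $r$ fix the abundances of baryons and radiation relative to DM.

**Theorem 3.** *Assume Eq. (14), and consider initial data with $\rho_i>4\rho_c$ and $\rho_{\phi,i}\ge0$.*

*(i) If $V\le\rho_c$ along the solution, then $\rho$ decreases to $4\rho_c$ in finite time. Throughout this early stage,*

$$0\le\Omega_\phi\le\frac{\rho_c}{\rho},\qquad \left|w_{\rm tot}-\tfrac13\Omega_r\right|\le\frac{2\rho_c}{\rho},\qquad 0\le\ln\frac{\rho a^3}{\rho_ia_i^3}\le2\left(\frac{\rho_c}{\rho}\right)^{3/2}. \tag{18}$$

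*(ii) If $V_\phi>0$ everywhere, then (i) applies to every such solution. The solution converges to $S$ if $\dot\phi_i\ge0$. It does so for either sign of $\dot\phi_i$ once $\rho_i$ exceeds the threshold (C1), which depends on the data only through $\phi_i$, $b$, and $r$.*

*(iii) Let $V$ be arbitrary apart from its plateau. Fix $\rho_i$, $b$, $r$, and $\dot\phi_i\in(0,\sqrt{2V_\infty})$. For every sufficiently large $\phi_i$, the solution obeys Eq. (18) and converges to $S$, and so do all solutions with nearby data.*

*Proof of (i).* As long as $\rho>4\rho_c$ and $\rho_\phi>-\rho_c$, Eq. (1) gives $H>H_s$, while $\gamma(\rho)\le\gamma(\rho_s)=3H_s$. By Eq. (5), $\rho_\phi$ is then nondecreasing, so it remains nonnegative while $\rho>4\rho_c$. Consequently,

$$0\le\rho_\phi\le\rho_c,\qquad K\le2\rho_c,\qquad 3H^2\ge\rho .$$

With Eq. (8), this gives the first two bounds. Next, $d\ln\rho/dN=-3+\epsilon$, where

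$$0\le\epsilon=\frac{\gamma K}{H\rho}\le6\left(\frac{\rho_c}{\rho}\right)^{3/2}\le\frac34 .$$

Since $H\ge2H_s$ and all variables stay bounded, $\rho$ reaches $4\rho_c$ in finite time. Finally, $d\ln(\rho a^3)=\epsilon\,dN\le\frac49\epsilon\,|d\ln\rho|$. Integration gives the third bound, with $16/9$ in place of $2$. ∎

Parts (ii) and (iii) are proved in Appendix C.

Equation (18) says that, for $\rho\gg\rho_c$, DE is negligible and DM dilutes as $a^{-3}$. The radiation and matter eras are therefore the standard ones. If matter–radiation equality occurs at DM density $\rho_{\rm eq}$, the early stage continues for at least

$$\tfrac13\ln\frac{\rho_{\rm eq}}{4\rho_c} \tag{19}$$

further e-folds. This exceeds seven for $\rho_{\rm eq}/\rho_c=10^{10}$, roughly the observed ratio of $\rho_{\rm eq}$ to the present total density. Without radiation, $\rho_i$ replaces $\rho_{\rm eq}$, and the matter era can be arbitrarily long.

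Reference [18] regards only the region $\Omega_\phi>0$ as physical. The next result keeps the solution in that region during the transition to $S$.

**Proposition 4.** *In Theorem 3(ii), let $\dot\phi_i\ge0$ and $\rho_{\phi,i}>0$. Suppose that*

$$\Omega_s\le\tfrac49,\qquad V(\phi_i)\ge\tfrac34\rho_c,\qquad b+r(4\rho_c)^{1/3}\le\tfrac12 .$$

*Then $\Omega_\phi>0$ for all $t\ge t_i$.*

The second condition can always be met, since $V_\infty=(1-\Omega_s/2)\rho_c\ge\frac79\rho_c$. The third holds for the observed abundances, for which $b\approx0.2$ and the radiation term is negligible.

To compare with ΛCDM, let $\hat\rho=\rho_i(a_i/a)^3$, $3H_\Lambda^2=\hat\rho+\sigma+V_\infty$, and $D=V_\infty-\rho_\phi$.

**Proposition 5.** *Let $V_\phi>0$ and $\dot\phi_i\ge0$, and assume Eq. (14). For each $\rho_0>0$ there is a constant $C$, depending only on $\rho_0$ and $\gamma$, with the following property. If $CD_i<V_\infty$, then at equal scale factor*

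$$|H^2-H_\Lambda^2|\le CD_i\quad\text{whenever }\hat\rho\ge\rho_0 .$$

We may take $\rho_0$ to be the present DM density, and make $D_i$ small by starting slowly and far along the plateau. The entire past expansion is then as close to ΛCDM as we wish, while the final state is still $S$. Both propositions are proved in Appendix C.

### D. Constant dissipation coefficient

For constant $\Gamma<0$, Eqs. (13) and (14) become

$$\frac{\Gamma^2}{6}<V_\infty<\frac{\Gamma^2}{3},\qquad H_s=\frac{|\Gamma|}{3},\qquad \Omega_s=2-\frac{6V_\infty}{\Gamma^2}. \tag{20}$$

As an example, take

$$V=V_\infty\left(1+e^{-c\phi}\right)^{-p},\qquad c,p>0. \tag{21}$$

Here $V_\phi>0$, the function $\lambda=-pc/(1+e^{c\phi})$ is invertible, and $f\equiv-\lambda_\phi=\lambda(\lambda+pc)/p$. This potential thus belongs to the quadratic family $f(\lambda)$ considered in Ref. [18].

Choose $\Gamma^2=\frac{60}{17}V_\infty$, $V(\phi_i)\ge\frac{15}{17}V_\infty$, $\dot\phi_i=0$, and $\sigma=0$. For large $\rho_i$, the solution starts arbitrarily close to the matter point $C_1$ of Ref. [18]. By Theorem 3 and Proposition 4, it has a long matter era, keeps $\Omega_\phi>0$, and ends on $C_7$ with $\Omega_{\rm DM}=0.3$. This is a counterexample to the limitation stated there.

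A conserved quantity explains how such trajectories can be missed. Reference [18] uses $z=H_*/(H\Omega_{\rm DM}+H_*)$ and $\alpha=\Gamma/H_*$, with $H_*$ a constant, and plots orbits on the manifold $\lambda=0$. On that manifold $V$ is constant, so

$$I=\frac{y(1-z)}{z\,\Omega_{\rm DM}}=\frac{\sqrt{V/3}}{H_*}$$

is conserved. By Theorem 2, an orbit with $x\ne0$ ends at $x=0$ if $I\ge|\alpha|/3$. Otherwise it ends at $y=3I/|\alpha|$, $x^2=1-y^2$. Near $C_1$ we have $I\approx y/z$, which takes every positive value in every neighborhood of that point. Closeness to $C_1$ therefore places no restriction on the final DM fraction.

### E. Variable dissipation coefficient

Let $\gamma=g\rho^{-n}$ with $n>0$, so that $g=-M^{4n+1}$ in the notation of Ref. [18]. Now $\gamma_0=\infty$, and Eq. (14) reduces to $3(2V_\infty)^{2n+1}>g^2$. Equation (13) gives

$$\frac{\Omega_s^{2n}}{(2-\Omega_s)^{2n+1}}=\frac{g^2}{3(2V_\infty)^{2n+1}}. \tag{22}$$

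The left side increases from 0 to 1 on $0<\Omega_s<1$. Each DM fraction is therefore obtained for exactly one value of $g$. Theorems 2 and 3 apply for every real $n>0$, so $E_6$ is also reached after standard radiation and matter eras.

## V. Conclusions

We have studied the phantom model with $Q=\Gamma\dot\phi^2$, including baryons and radiation, for all dissipation coefficients whose magnitude does not increase with the DM density. Our results are as follows.

- An accelerating scaling attractor exists exactly when $\Gamma<0$ and the potential has a plateau in the window (14).
- Every such attractor is reached, from an open set of data, after an arbitrarily long matter era.
- For increasing potentials with such a plateau, the attractor captures every climbing solution, and every solution starting at sufficiently high density with $\Omega_\phi\ge0$. The sequence of radiation, matter, and accelerated scaling then needs no tuning of the initial velocity.

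These statements concern the homogeneous background, and do not address perturbations or the quantum instability of phantom fields. They also leave part of the coincidence problem open. A value of $\Omega_s$ of order unity requires the scales set by $\gamma$ and $V_\infty$ to be comparable, and the time at which $S$ is approached depends on the initial data.

## Appendix A: Necessity of the plateau

Consider an accelerating scaling solution. By Section III and Eq. (8), $x^2$ and $y^2$ have finite limits, with $2x^2\to\Omega_s-1-w_s$. Equations (4) and (8) give

$$\frac{d\ln\Omega_{\rm DM}}{dN}=3w_{\rm tot}+\epsilon,\qquad \epsilon=\frac{\gamma}{H}\,\frac{2x^2}{\Omega_{\rm DM}} .$$

Since $\ln\Omega_{\rm DM}$ converges,

$$\int_N^{N+1}\epsilon\,dN'\to-3w_s>0. \tag{A1}$$

Suppose $w_s<-1$. Then $H$ and $\rho$ tend to infinity, so $\gamma/H\to0$ and $\epsilon\to0$. This contradicts Eq. (A1).

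Suppose $w_s>-1$. Then $H=O(e^{-\delta N})$ for some $\delta>0$, and eventually $\gamma\ge\gamma(1)$. Equation (A1) gives $\int_N^{N+1}x^2dN'=O(e^{-\delta N})$. Since $d\phi/dN=\sqrt6\,x$, the Cauchy–Schwarz inequality on unit intervals shows that $\phi$ has a finite limit. So $V$ has a positive limit, which contradicts $V=3H^2y^2\to0$.

Hence $w_s=-1$ and $2x^2\to\Omega_s$, and Eq. (A1) becomes

$$\int_N^{N+1}\frac\gamma H\,dN'\to3 .$$

The variation of $\ln H$ on $[N,N+1]$ tends to zero. If $H(N_k)\to\bar H\in[0,\infty]$ along a sequence $N_k\to\infty$, the integral therefore tends to $\gamma(3\Omega_s\bar H^2)/\bar H$, understood as $\infty$ at $\bar H=0$ and as $0$ at $\bar H=\infty$. This function of $\bar H$ is strictly decreasing, so it equals 3 at exactly one value $H_s$. It follows that

$$H\to H_s,\qquad \rho,K\to\rho_s=3\Omega_sH_s^2,\qquad V\to3H_s^2-\tfrac12\rho_s>0 .$$

As $H$ is bounded and $a\to\infty$, we have $t\to\infty$. Since $K$ has a positive limit, $\phi$ tends monotonically to $+\infty$ or $-\infty$ at late times. The potential therefore has a plateau at that end. Equation (13) holds with $0<\Omega_s<1$, which gives Eq. (14). ∎

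## Appendix B: Stability of the critical point $S$

### 1. A convergence lemma

The following argument adapts ideas of Markus [22] and LaSalle [23].

**Lemma.** *Let $3V_\infty<\gamma_0^2$. Suppose that a solution exists for all future time, that $V(\phi(t))\to V_\infty$, and that $X(t)$ eventually stays in a compact subset of $\mathcal U$. Then $X\to S$ and $K\to\rho_s$.*

*Proof.* Since $H$ is bounded away from zero, $\sigma\to0$. Take any sequence $t_k\to\infty$. By the Arzelà–Ascoli theorem, a subsequence of the translates $X(t_k+\cdot)$ converges locally uniformly. The limit $Y$ solves Eq. (11) on all of $\mathbb R$ and stays in a compact subset of $\mathcal U$.

The function $L$ is monotone along $Y$, so it is constant on each of the $\alpha$- and $\omega$-limit sets of $Y$. These sets are invariant, and by Eq. (17) they lie in $\{\bar K=R\}$. Any orbit contained in $\{\bar K=R\}$ has $\dot H=0$, hence constant $R$ and $\bar K$, and so it is the point $S$.

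Both limit sets therefore equal $\{S\}$. Then $L$ is constant along $Y$, which forces $Y\equiv S$. As the sequence was arbitrary, $X\to S$. Equation (10) gives $K\to\rho_s$. ∎

### 2. A trapping region for an arbitrary potential

Assume Eq. (14). By Eq. (15), the linearization at $S$ has a strict quadratic Lyapunov function. Choose a small sublevel ellipse $\mathcal E\subset\mathcal U$ on which $\bar K\ge\rho_s/2$, and on whose boundary the vector field (11) points strictly inward.

By continuity, there is an $\eta>0$ such that, whenever $|V-V_\infty|+\sigma\le\eta$, the vector field (10) also points strictly inward and $K\ge\rho_s/4$ on $\mathcal E$. Choose $\phi_1$ with $|V-V_\infty|<\eta/2$ for $\phi\ge\phi_1$, and set

$$\mathcal T=\{X\in\operatorname{int}\mathcal E,\ \phi>\phi_1,\ \dot\phi>0,\ \sigma<\eta/2\}.$$

This set of data is open and nonempty. In it, $\dot\phi\ge\sqrt{\rho_s}/2$, $\sigma$ is nonincreasing, and $X$ cannot cross $\partial\mathcal E$. So solutions remain in $\mathcal T$ for all future time, and $\phi\to\infty$. By the lemma they converge to $S$. This completes the proof of Theorem 1. ∎

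### 3. Proof of Theorem 2

If $\dot\phi_i=0$, then $\dot\phi>0$ immediately afterwards, so we may assume $\dot\phi_i>0$. Equation (3) gives $\ddot\phi\ge(\gamma-3H)\dot\phi$. Hence $\dot\phi$ stays positive and

$$\dot K\ge2(\gamma-3H)K. \tag{B1}$$

Since $V\ge V(\phi_i)$, Eq. (7) gives $H\ge H_->0$.

*Upper bounds.* Put $B=V_\infty+\sigma_i$ and $\gamma_i=\gamma(\rho_i)$. Define

$$E=\rho+3(H-\gamma_i)^2,\qquad G=K-2\rho=2(V+\sigma)-6H^2\le2B .$$

Equation (10) gives

$$\dot E=(2\gamma-3\gamma_i)\rho+\gamma G+3(H-\gamma_i)\left(G-\sigma-\tfrac13\rho_r\right).$$

The last term is a cubic in $H$ with leading coefficient $-18$ and bounded remaining coefficients. It is therefore bounded above for $H\ge0$. For $\rho\ge\rho_i$ we have $\gamma\le\gamma_i$, so $\dot E\le-\gamma_i\rho+C_1$ with $C_1$ constant.

Also $3H^2\le\rho+B$, so $E\le C_2(1+\rho)$ with $C_2$ constant. Hence $\dot E<0$ whenever $E$ is large enough, and $E$ is bounded. We obtain $\rho\le\rho_+$, $H\le H_+$, and $K\le2(\rho_++B)$.

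Since $\rho\ge\rho_ie^{-3H_+(t-t_i)}$, the point $\rho=0$ is not reached in finite time. The solution is therefore global, and $\sigma\to0$.

*Case (i).* We first show that $K$ stays away from zero. Choose $\delta>0$ with $\gamma(\delta)^2>3(V_\infty+2\delta)$, and $t_1$ such that $\sigma\le\delta$ for $t\ge t_1$. Put $k=H_-\delta/\gamma(\delta)$. For $t\ge t_1$, two implications hold:

- If $\rho\le\delta$, then $9H^2\le3(V_\infty+2\delta)<\gamma^2$, so $K$ increases by Eq. (B1).
- If $\rho\ge\delta$ and $K\le k$, then $\dot\rho\le\gamma(\delta)k-3H_-\delta=-2H_-\delta$.

Consider any time interval after $t_1$ on which $K\le k$. Within a time $T=\rho_+/(2H_-\delta)$ of its start, $\rho$ is at most $\delta$, and it remains so for the rest of the interval. During the first time $T$, Eq. (B1) allows $K$ to drop by at most a factor $e^{-6H_+T}$. Afterwards $K$ increases. Therefore

$$K\ge K_-=\min\{k,K(t_1)\}\,e^{-6H_+T}>0\qquad(t\ge t_1).$$

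It follows that $\phi\to\infty$, $V\to V_\infty$, and $\bar K-K\to0$. Equation (6) gives

$$\dot R=3H\left[K-R+2(V-V_\infty)-\tfrac23\rho_r\right],$$

so $\liminf R\ge K_-$. Thus $X$ eventually stays in a compact subset of $\mathcal U$, and the lemma applies.

*Case (ii).* If $V_\phi>0$ and $\phi$ were bounded, we would have $\ddot\phi\ge m-3H_+\dot\phi$ for some $m>0$. Then $\liminf\dot\phi>0$, which is impossible. So $V\to V_\infty$, as is trivially true for constant $V$.

Extend $\gamma$ continuously to $\rho=0$, and take a limit of time translates as in the lemma. It is a bounded solution of Eq. (12) on $\mathbb R$, with $\bar K\ge0$ and $H\ge H_-$. Integrating the equation for $R$ from $-\infty$ expresses $R(t)$ as a weighted average of the earlier values of $\bar K$. Hence $R\ge0$ and $3H\ge\sqrt{3V_\infty}\ge\gamma$, so $\bar K$ is nonincreasing.

If $\bar K(t_0)>0$, then $R\ge\bar K(t_0)$ for all $t\le t_0$. There $3H-\gamma$ has a positive lower bound, so $\bar K$ is unbounded in the past, a contradiction. Thus every such limit has $\bar K\equiv R\equiv0$, which proves the claim. ∎

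## Appendix C: From the matter era to the attractor

Since $\rho a^3$ is nondecreasing, we always have

$$(a_i/a)^3\le\rho/\rho_i,\qquad \rho_b\le b\rho,\qquad \rho_r\le r\rho^{4/3}.$$

### 1. Proof of Theorem 3(ii)

Here $V<V_\infty<\rho_c$, so part (i) applies. If $\dot\phi\ge0$ at any time, Theorem 2 gives convergence to $S$. It remains to show that this occurs during the early stage when

$$\rho_i>\max\left\{8\rho_c,\ \left(\frac{12H_1\rho_c}{m\ln2}\right)^2\right\}, \tag{C1}$$

where

$$m=\min_{[\phi_i-1,\,\phi_i]}V_\phi>0,\qquad 3H_1^2=(9+8b)\rho_c+r(8\rho_c)^{4/3}.$$

Suppose instead that $v=-\dot\phi>0$ throughout that stage. There $H\ge2H_s$ and $\gamma\le3H_s$, so

$$\dot v\le-\tfrac32Hv-V_\phi\le-3H_sv,\qquad v_i\le\sqrt{2\rho_c}=\sqrt6H_s .$$

The field moves by at most $\sqrt6/3<1$, so $V_\phi\ge m$ and $\dot v\le-m$. The first inequality also gives $v\le v_i(a_i/a)^{3/2}\le\sqrt{2\rho_c\rho/\rho_i}$. Thus $v\le4\rho_c/\sqrt{\rho_i}$ when $\rho=8\rho_c$.

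While $\rho$ falls from $8\rho_c$ to $4\rho_c$, we have $H\le H_1$ and $\dot\rho\ge-3H_1\rho$. This takes a time of at least $\ln2/(3H_1)$, during which $v$ drops by at least $m\ln2/(3H_1)$. By Eq. (C1), $v$ becomes negative, a contradiction. ∎

### 2. Proof of Theorem 3(iii)

Compare with the solution for the constant potential $V_\infty$ having the same $\dot\phi_i$, $\rho_i$, $b$, and $r$. By Theorem 2, this comparison solution has $K>0$ at all times and converges to $S$. Choose a time $t_2$ at which it has $X\in\operatorname{int}\mathcal E$ and $\sigma<\eta/2$.

Let $\varepsilon=\sup_{\phi\ge\phi_i}|V-V_\infty|$, which tends to zero as $\phi_i\to\infty$. The equations for $(H,\rho,\rho_b,\rho_r)$ are locally Lipschitz in these variables and in the value of $V$. As long as $\dot\phi>0$, Grönwall's inequality shows that the two solutions differ by $O(\varepsilon)$ on $[t_i,t_2]$, in these variables and hence in $K$.

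For small $\varepsilon$, $K$ therefore cannot vanish on this interval, and the true solution lies in $\mathcal T$ at time $t_2$. It also has $\rho_{\phi,i}>0$ and $V\le V_\infty+\varepsilon<\rho_c$, so part (i) applies. These conditions persist under small changes of the data, because $\mathcal T$ is open. ∎

### 3. Proof of Proposition 4

By the proof of Theorem 3(i), $\rho_\phi\ge\rho_{\phi,i}>0$ up to the time $t_0$ at which $\rho=4\rho_c$. At that time $H\ge2H_s$ and $\sigma\le\rho/2$. The ratio $\sigma/\rho$ is nonincreasing, so the latter bound persists.

Measure densities in units of $\rho_c$, put $h=H/H_s$, and let a prime denote $(3H_s)^{-1}d/dt$. For $t\ge t_0$ we have $V\ge3/4$, so $h\ge\sqrt3/2$ by Eq. (7). Equations (1), (2), and (5) become

$$h^2=\rho+\sigma+\rho_\phi,\qquad 2h'=K-\rho-\sigma-\tfrac13\rho_r,\qquad \rho_\phi'=\left(h-\frac{\gamma}{3H_s}\right)K .$$

Define $Z=\rho_\phi-4(1-h)_+^2$, where $(\cdot)_+$ is the positive part. Then $Z(t_0)>0$. We show that $Z'\ge0$ whenever $0\le Z\le1/100$.

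In this range,

$$\rho+\sigma=h^2-4(1-h)_+^2-Z\ \ge\ 4\sqrt3-\tfrac{25}{4}-\tfrac1{100}\ >\ \tfrac23 .$$

Hence $\rho\ge\frac23(\rho+\sigma)>\frac49\ge\Omega_s$, which implies $\gamma\le3H_s$. If $h\ge1$, then $Z'=\rho_\phi'\ge0$.

If $h<1$, then $Z'\ge(1-h)(8h'-K)$. Using $K=2V-2\rho_\phi$, we find

$$8h'-K=6V-\left[4h^2+8(1-h)^2\right]-2Z-\tfrac43\rho_r .$$

The bracket equals $4-4(1-h)(3h-1)\le4$, and $\rho_r\le\sigma\le(\rho+\sigma)/3\le1/3$. Therefore

$$8h'-K\ge\tfrac92-4-\tfrac1{50}-\tfrac49>0 .$$

We conclude that $\rho_\phi\ge Z\ge\min\{Z(t_0),1/100\}>0$ for all $t\ge t_0$. ∎

### 4. Proof of Proposition 5

Define

$$\chi(\xi)=\gamma(\xi)\sqrt{3/\xi},\qquad J=\frac23\int_{\rho_0}^\infty\left(\chi(\xi)-3\right)_+\frac{d\xi}{\xi},\qquad C=e^J\left[1+\chi(\rho_0)\right].$$

The function $\chi$ decreases to zero, so $J$ is finite. Note also that $K\le2D$, because $V\le V_\infty$.

As long as $D\le V_\infty$, we have $3H^2\ge\rho\ge\hat\rho$, and so $\gamma/H\le\chi(\hat\rho)$. Equation (5) then gives

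$$\frac{dD}{dN}\le2\left(\chi(\hat\rho)-3\right)_+D .$$

Thus $D\le e^JD_i<V_\infty$ for $\hat\rho\ge\rho_0$, and the condition $D\le V_\infty$ never fails in that range. Equation (4) gives

$$0\le\frac{d}{dN}\left[(\rho-\hat\rho)a^3\right]\le2\chi(\rho_0)e^JD_i\,a^3 ,$$

so $0\le\rho-\hat\rho\le\frac23\chi(\rho_0)e^JD_i$. The claim follows from $3(H^2-H_\Lambda^2)=\rho-\hat\rho-D$. ∎
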